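\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{\operatorname{cap}_*}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The critical mass in minimum energy problems]{The critical mass in minimum energy problems with external fields on locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C15}
\keywords{Gauss variational problem, external fields, perfect kernels, critical mass, inner capacitary measures, maximum principles}

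\begin{abstract}
For a perfect kernel on a locally compact space $X$, we give a necessary and sufficient condition for the Gauss functional to attain its infimum over the positive measures of total mass $t$ concentrated on $A\subset X$. The set $A$ and the universally measurable external field $f$ are arbitrary, provided the infimum is finite, and no maximum principle is assumed. If $A$ is quasiclosed and $f$ is quasi lower semicontinuous, the condition reads $t\le m_*$, where the critical mass $m_*$ is determined by a single obstacle problem. Under Frostman's maximum principle, $m_*$ is computed explicitly from the unweighted capacitary measures of the compact subsets of $A$. This answers Ohtsuka's question on the existence of minimizers for all perfect kernels, and extends Zorii's criteria from fields generated by charges to general fields. Applications are given to the Riesz kernels of all orders.
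\end{abstract}

\maketitle

\section{Statement of the problem. Main results}\label{s1}

The question of how a given amount of charge settles on a conductor in an external field goes back to Gauss. M.~Ohtsuka \cite{O} studied it for function kernels on a locally compact space. A minimizer exists when the conductor is compact and the field is lower semicontinuous, and he drew attention to the difficulty of the remaining cases \cite[Section~2.2]{O}. Partial answers were obtained by N.~Zorii in \cite{Z} and in subsequent papers. Our aim is to give, for every perfect kernel, a criterion that applies to any conductor and any field.

We mostly keep the notation of \cite{Z}. Let $X$ be a locally compact Hausdorff space, $C_0(X)$ the class of continuous functions of compact support, and $\mathfrak M^+$ the cone of positive Radon measures with the vague topology. The support of $\mu$ is $S(\mu)$. A \emph{kernel} is a symmetric lower semicontinuous (l.s.c.) function $\kappa:X\times X\to(-\infty,\infty]$, nonnegative if $X$ is noncompact. We write
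\[U^\mu(x):=\int\kappa(x,y)\,d\mu(y),\qquad\langle\mu,\nu\rangle:=\int U^\mu\,d\nu,\qquad\|\mu\|^2:=\langle\mu,\mu\rangle.\]
The following hypothesis is in force throughout.
\begin{itemize}
\item[$(H_1)$] The kernel is \emph{perfect} \cite{F1}. That is, it is strictly positive definite, so that the signed measures of finite energy form a pre-Hilbert space $\E$; the cone $\E^+:=\E\cap\mathfrak M^+$ is complete in the norm (\emph{strong}) topology; and on $\E^+$ this topology is finer than the vague one.
\end{itemize}
For $A\subset X$, let $\E^+(A)$ consist of the $\mu\in\E^+$ concentrated on $A$. The \emph{inner capacity} $\cp(A)$ is the reciprocal of $\inf\{\|\mu\|^2:\mu\in\E^+(A),\ \mu(X)=1\}$. ``Nearly everywhere'' (n.e.) means outside a set of inner capacity zero.

\subsection{Statement of the problem}
Fix a set $A\subset X$ and a universally measurable \emph{external field} $f:X\to(-\infty,\infty]$.\footnote{Where a field is undefined or equals $-\infty$, we give it the value $+\infty$. This does not alter the problem, since admissible measures do not charge such sets.} Let $\D$ be the convex cone of all bounded $\mu\in\E^+(A)$ for which $f$ is $\mu$-integrable. For $\mu\in\D$ and $t\in(0,\infty)$, put
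\[I_f(\mu):=\|\mu\|^2+2\int f\,d\mu,\qquad w(t):=\inf\bigl\{I_f(\mu):\ \mu\in\D,\ \mu(X)=t\bigr\}.\]
We always assume that
\begin{equation}\label{fin}
-\infty<w(1)<\infty.
\end{equation}
Then $w(t)$ is finite for all $t$ (Lemma~\ref{l-J}).

\begin{problem}\label{pr}
Given $t\in(0,\infty)$, decide whether there is $\lambda^t_{A,f}\in\D$ of total mass $t$ such that $I_f(\lambda^t_{A,f})=w(t)$.
\end{problem}

For $t=1$, this is the \emph{inner Gauss variational problem}. It was studied in \cite{Z} under the following hypotheses.
\begin{itemize}
\item[$(H_2)$] $f=\psi+U^\vartheta$, where $\vartheta\in\E$, and $\psi$ is l.s.c.\ and, for noncompact $X$, nonnegative.
\item[$(H_3)$] $\E^+(A)$ is strongly closed. This holds for closed sets, and more generally for quasiclosed sets \cite[Theorem~2.13]{Z}.
\end{itemize}
By \cite[Theorem~1.2]{Z}, the problem is then solvable if $\cp(A)<\infty$. Suppose in addition that the first and second maximum principles hold, and that $f=-U^\zeta$ with $\zeta\in\E^+$, $\zeta(X)\le1$. Then, for $\cp(A)=\infty$, it is solvable exactly when the balayage $\zeta^A$ has unit mass \cite[Theorem~1.5]{Z}.

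The latter criterion was extended in \cite{Z1,Z2,Z3,Z4} to various fields $f=-U^\omega$ with $\omega$ signed or of infinite energy, by means of balayage or pseudo-balayage. See also the earlier work \cite{Z0} on condensers. For the Riesz kernels, Dragnev, Orive, Saff, and Wielonsky \cite[Section~2]{DOSW} treated l.s.c.\ fields having a limit at infinity, on closed sets that are not thin at infinity. They gave sufficient conditions for solvability, and different ones for unsolvability. As far as we know, no necessary and sufficient condition was available for general fields of the form $(H_2)$, even for the Newtonian kernel and $A=\R^3$.

\subsection{Main results}
Define the \emph{critical level}
\begin{equation}\label{cinf}
c_\infty:=\sup\bigl\{c\in\R:\ \cp(A\cap\{f<c\})<\infty\bigr\},
\end{equation}
a capacitary lower limit of $f$ at infinity. For $c\in\R$, let
\[\Gamma_c:=\bigl\{\nu\in\E^+:\ U^\nu+f\ge c\text{ n.e.\ on }A\bigr\},\qquad J:=\{c\in\R:\ \Gamma_c\ne\varnothing\}.\]
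We shall see that $c_\infty>-\infty$ and $(-\infty,c_\infty)\subset J\subset(-\infty,c_\infty]$. Moreover, for $c\in J$ the class $\Gamma_c$ has a unique element $\nu_c$ of least energy (Lemmas~\ref{l-dual} and \ref{l-J}). Its mass and its \emph{contact set} are denoted by
\[m(c):=\nu_c(X),\qquad\Sigma_c:=\bigl\{x\in A:\ U^{\nu_c}(x)+f(x)=c\bigr\}.\]

\begin{definition}
The \emph{critical mass} $m_*\in[0,\infty]$ of the pair $(A,f)$ is $m(c_\infty)$ if $c_\infty\in J$, and is $\infty$ otherwise.
\end{definition}

\begin{theorem}\label{T1}
Let $A$ and $f$ be arbitrary, subject to \eqref{fin}. If $0<t<m_*$, there is exactly one $c_t<c_\infty$ with $m(c_t)=t$. If $t\ge m_*$, put $c_t:=c_\infty$.
\begin{itemize}
\item[\rm(a)] We have $w(t)=2tc_t-\|\nu_{c_t}\|^2$. Every minimizing sequence in Problem~{\rm\ref{pr}} converges strongly and vaguely to $\nu_{c_t}$, and $\nu_{c_t}(X)=\min\{t,m_*\}$.
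\item[\rm(b)] Problem~{\rm\ref{pr}} is solvable if and only if
\begin{equation}\label{crit}
t\le m_*\quad\text{and}\quad\nu_{c_t}\text{ is concentrated on }\Sigma_{c_t}.
\end{equation}
The unique solution is then $\lambda^t_{A,f}=\nu_{c_t}$.
\end{itemize}
\end{theorem}

The second condition in \eqref{crit} holds automatically in the usual situations. Call a function \emph{quasi-l.s.c.\ on $A$} if there are open sets $G$ of arbitrarily small capacity such that its restriction to $A\setminus G$ is l.s.c. Every field of the form $(H_2)$ has this property (Lemma~\ref{l-qc}).

\begin{theorem}\label{T2}
Assume $(H_3)$, and let $f$ be quasi-l.s.c.\ on $A$. Then
\[\lambda^t_{A,f}\text{ exists}\iff t\le m_*.\]
Conversely, if $(H_3)$ fails, then this equivalence fails for $t=1$ and some $f=-U^\zeta$ with $\zeta\in\E^+$, $\zeta(X)=1$.
\end{theorem}

\begin{remark}
Assume $(H_2)$ and $(H_3)$. By the Cauchy--Schwarz inequality, the sets $\{\pm U^\vartheta\ge\varepsilon\}$ have finite inner capacity for $\varepsilon>0$. Hence, by \eqref{sub} below, $f$ may be replaced by $\psi$ in \eqref{cinf}. Thus the problem is solvable whenever all the sets $A\cap\{\psi<c\}$ have finite inner capacity, which contains the existence assertion of \cite[Theorem~1.2]{Z}.

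If $\psi=0$ and $\cp(A)=\infty$, then $c_\infty=0$. By Lemma~\ref{l-dual}, $\nu_0$ is then the orthogonal projection of $-\vartheta$ onto $\E^+(A)$, that is, its pseudo-balayage. We recover the criterion of \cite[Theorem~1.5]{Z}, with no maximum principle and no restriction on the sign or the mass of $\vartheta$; compare \cite{Z1,Z4}.
\end{remark}

For a general pair $(A,f)$, the second condition in \eqref{crit} says that $\nu_{c_t}$ does not charge the set where semicontinuity fails. The next theorem makes this precise.

\begin{theorem}\label{T3}
Let $X$ be second-countable, and let $A$ and $f$ be arbitrary, subject to \eqref{fin}. Among the universally measurable functions that are quasi-l.s.c.\ on $X$ and do not exceed $f$ n.e.\ on $A$, there is a greatest one $\hat f$, up to sets of inner capacity zero. The pairs $(A,f)$ and $(X,\hat f)$ have the same $c_\infty$, $\nu_c$, $m_*$, and $w(t)$. The solution $\lambda^t_{A,f}$ exists if and only if $t\le m_*$ and $\lambda^t_{X,\hat f}$ is concentrated on $\{x\in A:\ f(x)=\hat f(x)\}$.
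\end{theorem}

We turn to the computation of $m_*$. A kernel satisfies \emph{Ugaheri's maximum principle} with constant $h\ge1$ if, for $\mu\in\E^+$, the inequality $U^\mu\le1$ on $S(\mu)$ implies $U^\mu\le h$ on $X$. The case $h=1$ is \emph{Frostman's maximum principle}. Let $\gamma_Q$ denote the unweighted inner capacitary measure of a set $Q$. If $c_\infty=\infty$, then $m_*=\infty$. If $c_\infty<\infty$, put
\begin{align*}
F&:=\sup\Bigl\{\int(c_\infty-f)\,d\gamma_K:\ K\subset A\text{ compact},\ f|_K\text{ bounded}\Bigr\},\\
F'&:=\inf\bigl\{\sigma(X):\ \sigma\in\mathfrak M^+,\ U^\sigma+f\ge c_\infty\text{ n.e.\ on }A\bigr\},
\end{align*}
where $K=\varnothing$ is allowed and $\inf\varnothing=\infty$.

\begin{theorem}\label{T4}
Let $c_\infty<\infty$. Then $m_*\le F$. Under Ugaheri's maximum principle,
\[m_*\le F\le hF'\le hm_*.\]
In particular, $m_*=F=F'$ under Frostman's maximum principle.
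\end{theorem}

\begin{theorem}\label{T5}
Assume Frostman's maximum principle, and let $A$ and $f$ be arbitrary, subject to \eqref{fin}. Then $\nu_c$ increases with $c\in J$. There is $M\in[0,m_*]$ such that Problem~{\rm\ref{pr}} is solvable if and only if $t\le M$, and for these $t$,
\begin{equation}\label{BR}
\lambda^t_{A,f}(\varphi)=\int_{-\infty}^{c_t}\gamma_{\Sigma_c}(\varphi)\,dc\quad\text{for all }\varphi\in C_0(X).
\end{equation}
\end{theorem}

Formula \eqref{BR} is the counterpart, for general fields, of the representation $\zeta^A+\eta\gamma_A$ of the minimizer in \cite[Theorem~1.5]{Z}. For the logarithmic kernel on the real line, such a formula is due to Buyarov and Rakhmanov \cite{BR}.

\begin{example}
Frostman's principle cannot be omitted from Theorem~\ref{T5}, and perfectness cannot be weakened to strict positive definiteness in Theorem~\ref{T2}.

Let $X:=A\cup\{\infty\}$ be the one-point compactification of $A:=\{0,1,2,\dots\}$. Put $\kappa(0,0):=1$, $\kappa(0,x)=\kappa(x,0):=2$ for $x\ne0$, $\kappa(j,j):=5+1/j$ for $1\le j<\infty$, and $\kappa:=5$ elsewhere. With $\mu_j:=\mu(\{j\})$ and $y:=\mu(X\setminus\{0\})$,
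\[\|\mu\|^2=(\mu_0+2y)^2+y^2+\sum_{1\le j<\infty}\mu_j^2/j.\]
The kernel is finite, continuous, and strictly positive definite on a compact space, hence perfect. For $f:=1_{\{0\}}$ and $\mu\in\D$ of mass $t$,
\[I_f(\mu)=t^2+2t+2y(t-1)+2y^2+\sum_{1\le j<\infty}\mu_j^2/j.\]
No $\mu$ with $y>0$ is a minimizer, because the last sum can be decreased. So the problem is solvable exactly when $t\ge1$. For the second claim, regard $A$ itself as a discrete locally compact space.
\end{example}

\begin{remark}
Several ingredients of our approach are known. The measure $\nu_c$ is an inner version of Fuglede's capacitary measure of a function \cite{F65,F16}, here of $(c-f)^+1_A$. The strong convergence of minimizing sequences is \cite[Lemma~4.1]{Z} for fields of the form $(H_2)$. Reading a threshold for the mass off an unconstrained problem is an idea used in \cite{Z0,Z1,Z4} at the level $c=0$, and is familiar from Thomas--Fermi theory \cite{LS}. The quantity $F$ is akin to the Mhaskar--Saff functional \cite[Chapter~IV]{ST}, and envelopes like $\hat f$ belong to Fuglede's quasi topology \cite{F71}. The main new step is Lemma~\ref{l-key}: below the level \eqref{cinf} no mass escapes, whatever $A$ and $f$ may be.
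\end{remark}

\subsection{Applications to the Riesz kernels}
Let $\kappa(x,y):=|x-y|^{-s}$ on $\R^n$, $n\ge2$, where $s:=n-\alpha$ and $0<\alpha<n$. This kernel is perfect, and it satisfies Frostman's principle if $\alpha\le2$ \cite[Theorems~1.10, 1.15, 1.18]{L}. A set $Q$ is \emph{inner $\alpha$-thin at infinity} if
\[\sum_{k\in\mathbb N}2^{-ks}\cp\bigl(Q\cap\{2^k\le|x|<2^{k+1}\}\bigr)<\infty.\]

\begin{theorem}\label{T6}
The Riesz kernel satisfies Ugaheri's principle with $h:=1$ for $\alpha\le2$, and with $h:=2^{s/2}$ for $\alpha>2$. If $(H_3)$ holds and $f$ is quasi-l.s.c.\ on $A$, then the following assertions are true.
\begin{itemize}
\item[\rm(a)] If $c_\infty=\infty$, then $\lambda^t_{A,f}$ exists for all $t$. Otherwise it exists for $t\le F/h$ and does not exist for $t>F$. Thus for $\alpha\le2$ it exists if and only if $t\le F$.
\item[\rm(b)] Let $c_\infty<\infty$. If for every $q\in(0,t)$ the set $\{x\in A:\ f(x)\le c_\infty-q|x|^{-s}\}$ is not inner $\alpha$-thin at infinity, then $\lambda^t_{A,f}$ exists.
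\item[\rm(c)] Let $\cp(A)=\infty$ and $f=-U^\omega$, where $\omega$ is a bounded signed measure.\footnote{Such an $f$ is always quasi-l.s.c., Riesz potentials being quasicontinuous \cite[Chapter~III]{L}. Assumption \eqref{fin} remains in force.} Then $\lambda^t_{A,f}$ does not exist for $t>h\omega^+(\R^n)$. It exists for $t\le\omega(\R^n)$ if $A$ is not inner $\alpha$-thin at infinity.
\end{itemize}
\end{theorem}

For $\alpha\le2$, assertion (a) closes the gap between the conditions for solvability and for unsolvability in \cite[Section~2]{DOSW}. Assertion (b) weakens the sufficient conditions given there. For $\alpha>2$, the first part of (c) was known for a narrower class of $\omega$, and with the classical constant $2^s$ \cite[Theorem~1.5]{L} in place of $2^{s/2}$; see \cite{Z1}. Special cases of the second part are in \cite{DOSW,Z,Z2}.

\begin{example}
Let $\alpha=2<n$, $A=\R^n$, and $f(x)=v(|x|)$, where $v$ is l.s.c.\ on $[0,\infty)$ and $\ell:=\liminf_{r\to\infty}v(r)$ is finite. The sphere of radius $r$ has capacity $r^{n-2}$, so $c_\infty=\ell$. Put $q:=\sup_{r>0}r^{n-2}(\ell-v(r))^+$. Taking spheres for $K$ gives $F\ge q$. If $q<\infty$, taking for $\sigma$ the mass $q$ at the origin gives $F'\le q$. Therefore
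\[\lambda^t_{\R^n,f}\text{ exists}\iff t\le\sup_{r>0}\,r^{n-2}\bigl(\ell-v(r)\bigr).\]
For instance, the field $-ae^{-|x|}$ on $\R^3$ holds a unit charge exactly when $a\ge e$.
\end{example}

\begin{example}
Let $\alpha>2$, $A=\{|x|\ge1\}$, and $f(x)=-|x|^{-s}$, so that $c_\infty=0$ and $F'\le1$. Let $\sigma$ be the uniform probability measure on the unit sphere. Its potential on that sphere equals
\[W=\frac{2^{n-2-s}\,\Gamma(n/2)\,\Gamma((n-1-s)/2)}{\sqrt\pi\,\Gamma(n-1-s/2)}.\]
By strict superharmonicity, $U^\sigma>W$ in the open unit ball; in particular $W<U^\sigma(0)=1$. Hence $U^\sigma(x)=|x|^{-s}U^\sigma(x/|x|^2)\ge W|x|^{-s}$ on $A$. Lemma~\ref{l-dual} gives $\nu_0=\sigma/W$, so that $m_*=1/W>F'$. (The gain of mass for $\alpha>2$ was observed in \cite{Z1}.)

For fixed $s$, we have $1/W\to2^{s/2}$ as $n\to\infty$. Thus $2^{s/2}$ is the best constant depending on $s$ alone, both in Ugaheri's principle and in Theorem~\ref{T6}(c). We do not determine the best constant in a fixed dimension.
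\end{example}

Section~\ref{s2} collects the potential theory that we need. The measures $\nu_c$ are studied in Section~\ref{s3}, and the theorems above are proved in Section~\ref{s4}.

\section{On potentials with respect to perfect kernels}\label{s2}

Radon measures are regarded as inner regular measures; in Bourbaki's terms, we use essential integrals. This has no effect on bounded measures or on integrals of nonnegative l.s.c.\ functions. Recall that $\mu\mapsto\int g\,d\mu$ is vaguely l.s.c.\ on $\mathfrak M^+$ for every l.s.c.\ $g\ge0$, and that potentials of positive measures are l.s.c.

We use the following facts from \cite{F1}; see also \cite[Section~2]{Z}. Compact sets have finite capacity, and $\cp(Q)$ is the supremum of the capacities of the compact subsets of $Q$. It is also the infimum of $\|\sigma\|^2$ over all $\sigma\in\E^+$ with $U^\sigma\ge1$ n.e.\ on $Q$. If finite, this infimum is attained at a unique measure $\gamma_Q$, and for all those $\sigma$,
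\begin{equation}\label{gam}
\|\sigma-\gamma_Q\|^2\le\|\sigma\|^2-\cp(Q).
\end{equation}
For compact $K$, we have $\gamma_K\in\E^+(K)$, $\gamma_K(X)=\cp(K)$, and $U^{\gamma_K}\le1$ on $S(\gamma_K)$.

\begin{lemma}\label{l-her}
There is a constant $C_\kappa$, equal to $1$ if $\kappa\ge0$, such that $\|\sigma\|\le C_\kappa\|\mu\|$ whenever $0\le\sigma\le\mu\in\E^+$. For any $Q\subset X$, any nonzero $\mu\in\E^+(Q)$, and universally measurable sets $B$, $B_j$,
\begin{gather}
\mu(B)\le C_\kappa\cp(Q\cap B)^{1/2}\|\mu\|,\label{mass}\\
\cp\Bigl(Q\cap\bigcup_{j\in\mathbb N}B_j\Bigr)^{1/2}\le C_\kappa\sum_{j\in\mathbb N}\cp(Q\cap B_j)^{1/2}.\label{sub}
\end{gather}
\end{lemma}

\begin{proof}
The first claim is clear if $\kappa\ge0$. Otherwise $X$ is compact and $\kappa+q\ge0$ for some $q>0$, so that
\[\|\sigma\|^2\le\|\mu\|^2+q\mu(X)^2\le(1+q\cp(X))\|\mu\|^2.\]
For compact $K\subset Q\cap B$ we have $\mu(K)^2\le\cp(K)\|\mu|_K\|^2$, which gives \eqref{mass}. To get \eqref{sub}, apply \eqref{mass} to each $B_j$ and to a probability measure $\mu\in\E^+(Q\cap\bigcup B_j)$, and sum over $j$.
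\end{proof}

Consequently, a relation between universally measurable functions that holds n.e.\ on $Q$ holds $\mu$-a.e.\ for every $\mu\in\E^+(Q)$. Countably many such relations hold simultaneously n.e.\ on $Q$. We use this without further mention.

The next two lemmas are due to Fuglede \cite{F2,F16}. We include short proofs.

\begin{lemma}\label{l-weak}
The set $\mathcal B:=\{\mu\in\E^+:\|\mu\|\le1\}$ is vaguely compact, and for each $\vartheta\in\E$ the map $\mu\mapsto\langle\vartheta,\mu\rangle$ is vaguely continuous on $\mathcal B$.
\end{lemma}

\begin{proof}
Being bounded, convex, and complete, $\mathcal B$ is weakly compact in the Hilbert completion of $\E$. For $\varphi\in C_0(X)$, the function $\mu\mapsto\mu(\varphi)$ is affine and strongly continuous on $\mathcal B$. Its sublevel and superlevel sets are therefore weakly closed, so it is weakly continuous. The vague topology being Hausdorff, it coincides on $\mathcal B$ with the weak topology.
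\end{proof}

\begin{lemma}\label{l-qc}
For $\nu\in\E^+$, there are open sets $G$ of arbitrarily small capacity such that $U^\nu|_{X\setminus G}$ is finite and continuous.
\end{lemma}

\begin{proof}
The functions $\varphi\in C_0(X)$ with $\varphi\le U^\nu$ form an upward directed family with supremum $U^\nu$. By Lemma~\ref{l-weak}, the functions $\mu\mapsto\int(U^\nu-\varphi)\,d\mu$ are continuous on the compact space $\mathcal B$, and they decrease to $0$. Dini's theorem gives $\varphi_k$ with $\int(U^\nu-\varphi_k)\,d\mu\le4^{-k}\|\mu\|$ for all $\mu\in\E^+$. The open set $G_k:=\{U^\nu-\varphi_k>2^{-k}\}$ then has capacity at most $4^{-k}$. Off $\bigcup_{k\ge N}G_k$, the sequence $(\varphi_k)$ converges to $U^\nu$ uniformly. It remains to apply \eqref{sub}.
\end{proof}

\begin{lemma}\label{l-lsc}
Let $g:X\to[0,\infty]$ be universally measurable and quasi-l.s.c.\ on $Q$. Then $\mu\mapsto\int g\,d\mu$ is vaguely l.s.c.\ on every strongly bounded subset of $\E^+(Q)$.
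\end{lemma}

\begin{proof}
By monotone convergence we may assume $g\le N<\infty$. Take an open $G$ with $\cp(G)<\varepsilon^2$ such that $g|_{Q\setminus G}$ is l.s.c. Extend this restriction to an l.s.c.\ function $\tilde g:X\to[0,N]$, by taking lower limits on the closure of $Q\setminus G$ and the value $N$ elsewhere. By \eqref{mass}, $|\int(g-\tilde g)\,d\mu|\le NC_\kappa\varepsilon\|\mu\|$ on $\E^+(Q)$. On strongly bounded sets, our functional is thus a uniform limit of vaguely l.s.c.\ ones.
\end{proof}

\section{Preliminary results on the measures $\nu_c$}\label{s3}

\subsection{The problem without a mass constraint}
For $c\in\R$ and $\mu\in\D$, put
\[G_c(\mu):=2c\mu(X)-I_f(\mu)=2\int(c-f)\,d\mu-\|\mu\|^2,\qquad\Psi(c):=\sup_{\mu\in\D}G_c(\mu)\in[0,\infty].\]
A sequence $(\mu_j)\subset\D$ is \emph{$c$-maximizing} if $G_c(\mu_j)\to\Psi(c)$.

\begin{lemma}\label{l-dual}
We have $c\in J$ if and only if $\Psi(c)<\infty$. In that case $\Gamma_c$ has a unique element $\nu_c$ of least norm, $\|\nu_c\|^2=\Psi(c)$, and
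\begin{equation}\label{id}
\Psi(c)-G_c(\mu)=\|\mu-\nu_c\|^2+2\int(U^{\nu_c}+f-c)\,d\mu\quad\text{for all }\mu\in\D.
\end{equation}
Both terms on the right are nonnegative, and hence tend to $0$ along every $c$-maximizing sequence.

If a bounded $\sigma\in\Gamma_c$ is concentrated on $A\cap\{U^\sigma+f=c\}$, then $\sigma=\nu_c\in\D$ and $G_c(\sigma)=\Psi(c)$.
\end{lemma}

\begin{proof}
For $\nu\in\Gamma_c$ and $\mu\in\D$, expanding the square gives
\begin{equation}\label{id0}
\|\nu\|^2-G_c(\mu)=\|\mu-\nu\|^2+2\int(U^\nu+f-c)\,d\mu,
\end{equation}
and the integrand is nonnegative $\mu$-a.e. Hence $\Psi(c)\le\|\nu\|^2$.

Conversely, let $\Psi(c)<\infty$, and let $(\mu_j)$ be $c$-maximizing. Since
\[\Psi(c)\ge G_c\Bigl(\frac{\mu_j+\mu_k}2\Bigr)=\frac{G_c(\mu_j)+G_c(\mu_k)}2+\frac{\|\mu_j-\mu_k\|^2}4,\]
the sequence converges strongly to some $\nu\in\E^+$. Fix $\tau\in\D$. In the inequality $G_c(\mu_j+\theta\tau)\le\Psi(c)$, let $j\to\infty$ and then $\theta\downarrow0$. This gives
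\begin{equation}\label{var}
\int(U^\nu+f-c)\,d\tau\ge0.
\end{equation}
If $A\cap\{U^\nu+f<c\}$ had positive inner capacity, it would carry a nonzero bounded $\tau\in\E^+$. For large $k$, the restriction of $\tau$ to $\{|f|\le k\}$ would be a nonzero element of $\D$ violating \eqref{var}. Thus $\nu\in\Gamma_c$.

The integrals $\int(c-f)\,d\mu_j$ converge to $a:=(\Psi(c)+\|\nu\|^2)/2$. From $G_c(\theta\mu_j)\le\Psi(c)$ we get $2\theta a-\theta^2\|\nu\|^2\le\Psi(c)$ for all $\theta>0$, with equality at $\theta=1$. Differentiating there gives $a=\|\nu\|^2$, so $\Psi(c)=\|\nu\|^2$. Hence $\nu$ has least norm in $\Gamma_c$. By \eqref{id0}, any element of $\Gamma_c$ with this norm is the strong limit of $(\mu_j)$. This proves the uniqueness and \eqref{id}.

Finally, a measure $\sigma$ as in the statement belongs to $\D$, and $\|\sigma\|^2=G_c(\sigma)\le\Psi(c)\le\|\sigma\|^2$.
\end{proof}

\begin{lemma}\label{l-J}
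The function $w$ is finite, $c_\infty>-\infty$, and $(-\infty,c_\infty)\subset J\subset(-\infty,c_\infty]$. For every $c>c_\infty$, there are probability measures $\rho\in\D$ of arbitrarily small norm with $\int f\,d\rho\le c$.
\end{lemma}

\begin{proof}
The function $w$ is convex on $(0,\infty)$. By \eqref{fin}, it is nowhere $+\infty$ and is finite at $1$. So it is finite everywhere, and $w(t)\ge w(1)+2b(t-1)$ for some $b\in\R$. Then $G_b(\mu)\le2b-w(1)$ for all nonzero $\mu\in\D$, whence $b\in J$.

Write $A_c:=A\cap\{f<c\}$, and suppose that $\cp(A_c)<\infty$. For $\mu\in\D$ and $\mu':=\mu|_{\{f<c\}}$,
\[\int(c-f)\,d\mu\le\int(c-f)\,d\mu'\le|c-b|\,\mu'(X)+\langle\nu_b,\mu'\rangle\le C\|\mu\|\]
by Lemma~\ref{l-her}, with $C$ independent of $\mu$. So $\Psi(c)\le C^2$, and $c\in J$.

If $c>c_\infty$, then $\cp(A_c)=\infty$, and there are probability measures $\rho\in\E^+(A_c)$ of arbitrarily small norm. They lie in $\D$, because $b-U^{\nu_b}\le f<c$ $\rho$-a.e. For $d>c$ we have $\sup_{\theta>0}G_d(\theta\rho)\ge(d-c)^2/\|\rho\|^2$, and so $\Psi(d)=\infty$. Hence $J\subset(-\infty,c_\infty]$, and in particular $c_\infty\ge b$.
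\end{proof}

\subsection{The total mass of $\nu_c$}
In general $\nu_c$ is not concentrated on $A$, and the equality $U^{\nu_c}+f=c$ $\nu_c$-a.e.\ may fail. Part (a) of the next lemma is a substitute for that equality.

\begin{lemma}\label{l-key}
{\rm(a)} For any $c,d\in J$,
\begin{equation}\label{comp}
U^{\nu_c}-c\le U^{\nu_d}-d\quad\nu_c\text{-a.e.}
\end{equation}

{\rm(b)} If $c<c_\infty$, then $m(c)<\infty$, and $\mu_j(X)\to m(c)$ for every $c$-maximizing sequence $(\mu_j)$.
\end{lemma}

\begin{proof}
Let $(\mu_j)$ be $c$-maximizing. By Lemma~\ref{l-dual}, $\mu_j\to\nu_c$ strongly, hence vaguely, and $e_j:=\int(U^{\nu_c}+f-c)\,d\mu_j\to0$. Since $\nu_d\in\Gamma_d$,
\[d-c\le(U^{\nu_d}-U^{\nu_c})+(U^{\nu_c}+f-c)\quad\mu_j\text{-a.e.},\]
and the last bracket is nonnegative $\mu_j$-a.e. Let $\chi:X\to[0,1]$ be continuous. Integration with respect to $\chi\mu_j$ gives
\[(d-c)\int\chi\,d\mu_j\le\langle\nu_d-\nu_c,\chi\mu_j\rangle+e_j.\]
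The measures $\chi\mu_j$ are strongly bounded by Lemma~\ref{l-her}, and converge vaguely to $\chi\nu_c$. Therefore, by Lemma~\ref{l-weak},
\begin{equation}\label{loc}
\limsup_{j\to\infty}\,(d-c)\int\chi\,d\mu_j\le\int\chi\,(U^{\nu_d}-U^{\nu_c})\,d\nu_c.
\end{equation}
If $\chi$ has compact support, the left-hand side equals $(d-c)\int\chi\,d\nu_c$. As such $\chi$ is arbitrary, (a) follows.

For (b), choose $d\in(c,c_\infty)$ and $\varepsilon>0$. The function $U^{\nu_d}-U^{\nu_c}$ is $\nu_c$-integrable. So there is $\varphi\in C_0(X)$, $0\le\varphi\le1$, such that for $\chi:=1-\varphi$ the right-hand side of \eqref{loc} is at most $(d-c)\varepsilon$. Then
\[m(c)\le\liminf_{j\to\infty}\mu_j(X)\le\limsup_{j\to\infty}\mu_j(X)\le\nu_c(\varphi)+\varepsilon.\]
Since $\nu_c(\varphi)$ is finite and does not exceed $m(c)$, this proves (b).
\end{proof}

\begin{lemma}\label{l-m}
{\rm(a)} If $c<d$ belong to $J$, then $m(c)\le m(d)$, and the inequality is strict when $m(c)>0$.

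{\rm(b)} The function $m$ is continuous on $(-\infty,c_\infty)$. It tends to $0$ as $c\to-\infty$, and to $m_*$ as $c\uparrow c_\infty$.

{\rm(c)} If $m_*<\infty$, some $c_\infty$-maximizing sequence has masses tending to $m_*$.
\end{lemma}

\begin{proof}
In (a) we have $m(c)<\infty$, and we may assume $m(d)<\infty$. Integrating \eqref{comp}, and the same relation with $c$ and $d$ interchanged, we get
\[(d-c)m(c)\le\langle\nu_d-\nu_c,\nu_c\rangle,\qquad\langle\nu_d-\nu_c,\nu_d\rangle\le(d-c)m(d).\]
Hence $\|\nu_d-\nu_c\|^2\le(d-c)(m(d)-m(c))$. If $m(d)=m(c)$, then $\nu_d=\nu_c$, and the first inequality forces $m(c)=0$. This proves (a).

For the rest, we use the identity
\begin{equation}\label{shift}
G_d(\mu)=G_c(\mu)+2(d-c)\mu(X).
\end{equation}
Together with Lemma~\ref{l-key}(b), it gives
\begin{equation}\label{subgr}
\Psi(d)\ge\Psi(c)+2(d-c)m(c)\quad\text{for }c<c_\infty,\ d\in\R.
\end{equation}
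Fixing $d\in J$ and recalling that $\Psi\ge0$, we see that $m(c)\to0$ as $c\to-\infty$. If $c_\infty=\infty$, then \eqref{subgr} with $d=0$ yields
\[2c\,m(c)\ge\Psi(c)-\Psi(0)\ge2ct-w(t)-\Psi(0)\quad\text{for every }t>0.\]
So in this case $m(c)\to\infty=m_*$ as $c\to\infty$.

Now suppose that $d_k<c_\infty$, $d_k\to c\in\R$, and $m(d_k)\to\ell<\infty$. We claim that $c\in J$, and that some $c$-maximizing sequence has masses tending to $\ell$. By Lemma~\ref{l-key}(b), there are $\mu_k\in\D$ with
\[G_{d_k}(\mu_k)\ge\Psi(d_k)-1/k,\qquad|\mu_k(X)-m(d_k)|\le1/k.\]
For each fixed $\mu\in\D$, \eqref{shift} gives
\[G_c(\mu_k)=G_{d_k}(\mu_k)+o(1)\ge G_{d_k}(\mu)+o(1)=G_c(\mu)+o(1).\]
Thus $G_c(\mu_k)\to\Psi(c)$. This limit is finite, since $G_c(\mu_k)\le\Psi(d_1)+2(c-d_1)\mu_k(X)$. The claim is proved.

If $c<c_\infty$, the claim and Lemma~\ref{l-key}(b) give $\ell=m(c)$. The finite monotone function $m$ is therefore continuous on $(-\infty,c_\infty)$.

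Finally, let $c_\infty<\infty$ and $\ell:=\lim_{c\uparrow c_\infty}m(c)$. By (a) and the definition of $m_*$, we have $\ell\le m_*$. If $\ell<\infty$, the claim shows that $c_\infty\in J$, and provides a $c_\infty$-maximizing sequence with masses tending to $\ell$. This sequence converges vaguely to $\nu_{c_\infty}$, so $m_*\le\ell$. This proves (b) and (c).
\end{proof}

\subsection{The contact set. Approximation by compact sets}

\begin{lemma}\label{l-contact}
If $(H_3)$ holds and $f$ is quasi-l.s.c.\ on $A$, then $\nu_c$ is concentrated on $\Sigma_c$ for every $c\in J$.
\end{lemma}

\begin{proof}
A $c$-maximizing sequence $(\mu_j)$ converges strongly to $\nu_c$, so $\nu_c\in\E^+(A)$ by $(H_3)$. Hence $U^{\nu_c}+f\ge c$ $\nu_c$-a.e. The function $g:=(U^{\nu_c}+f-c)^+$ is quasi-l.s.c.\ on $A$. By Lemmas~\ref{l-lsc} and \ref{l-dual}, $\int g\,d\nu_c\le\lim\int g\,d\mu_j=0$.
\end{proof}

Let $\mathcal K$ be the family of compact $K\subset A$ of positive capacity such that $f|_K$ is finite and continuous. For $K\in\mathcal K$, the pair $(K,f)$ satisfies \eqref{fin} and the hypotheses of Lemma~\ref{l-contact}, and its critical level is $\infty$. Denote the corresponding measures by $\nu_c^K$, $c\in\R$.

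\begin{lemma}\label{l-K}
For any $c,d\in J$, there is a sequence $(K_j)\subset\mathcal K$ such that $(\nu_c^{K_j})$ is $c$-maximizing and $(\nu_d^{K_j})$ is $d$-maximizing for the pair $(A,f)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l-contact} and \ref{l-dual}, $\nu_c^K$ maximizes $G_c$ over $\E^+(K)\subset\D$. So $G_c(\nu_c^K)$ increases with $K$. For nonzero $\mu\in\D$, Lusin's theorem provides increasing $L_j\in\mathcal K$ with $\mu(X\setminus L_j)\to0$. By dominated convergence, $G_c(\mu|_{L_j})\to G_c(\mu)$. Hence $\sup_{K\in\mathcal K}G_c(\nu_c^K)=\Psi(c)$, and likewise for $d$. It remains to note that $\mathcal K$ is closed under finite unions.
\end{proof}

\section{Proofs of the main results}\label{s4}

\subsection{Proof of Theorem~\ref{T1}}
For $t<m_*$, the existence and uniqueness of $c_t$ follow from Lemma~\ref{l-m}. For $t\ge m_*$, we have $m_*<\infty$, and so $c_\infty\in J$. In both cases $c:=c_t\in J$ and $m(c)=\min\{t,m_*\}$.

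We first find a $c$-maximizing sequence with masses tending to $t$. If $t<m_*$, any $c$-maximizing sequence will do, by Lemma~\ref{l-key}(b). If $t\ge m_*$, take $(\mu_j)$ from Lemma~\ref{l-m}(c). By Lemma~\ref{l-J}, there are probability measures $\rho_j\in\D$ with $\|\rho_j\|\to0$ and $\int f\,d\rho_j\le c+1/j$. With $a:=t-m_*$,
\[G_c(\mu_j+a\rho_j)\ge G_c(\mu_j)-2a/j-2a\|\mu_j\|\,\|\rho_j\|-a^2\|\rho_j\|^2\to\Psi(c).\]
So $(\mu_j+a\rho_j)$ is as required.

Maximizing sequences are strongly bounded, and $G_c(\theta\mu)=\theta G_c(\mu)+(\theta-\theta^2)\|\mu\|^2$. Multiplying by factors tending to $1$, we therefore obtain a $c$-maximizing sequence with masses equal to $t$. On measures of mass $t$ we have $I_f=2ct-G_c$. It follows that
\[w(t)=2ct-\Psi(c)=2ct-\|\nu_c\|^2,\]
and that every minimizing sequence in Problem~\ref{pr} is $c$-maximizing. Lemma~\ref{l-dual} now gives (a).

A measure $\lambda\in\D$ of mass $t$ thus solves the problem if and only if $G_c(\lambda)=\Psi(c)$. In that case \eqref{id} shows that $\lambda=\nu_c$ and that $U^{\nu_c}+f=c$ $\lambda$-a.e., which yields \eqref{crit}. Conversely, if \eqref{crit} holds, then $\nu_c(X)=t$, and $\nu_c$ is a solution by the last assertion of Lemma~\ref{l-dual}.\qed

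\subsection{Proof of Theorem~\ref{T2}}
The equivalence follows from Theorem~\ref{T1}(b) and Lemma~\ref{l-contact}.

Suppose that $(H_3)$ fails. Then some $\mu_j\in\E^+(A)$ converge strongly to a measure $\mu\in\E^+$ that is not concentrated on $A$. Being concentrated on $A$ is a local property. So there is a nonnegative $\varphi\in C_0(X)$ such that $\zeta:=\varphi\mu$ has mass $1$ and is not concentrated on $A$.

Put $f:=-U^\zeta$. Then $G_0(\sigma)=\|\zeta\|^2-\|\sigma-\zeta\|^2$ on $\D$, and \eqref{fin} holds because $\cp(A)>0$. By Lemmas~\ref{l-her} and \ref{l-weak}, the measures $\varphi\mu_j\in\D$ converge weakly to $\zeta$. Hence $\zeta$ lies in the strong closure of the convex set $\D$, and so $\nu_0=\zeta$ by Lemma~\ref{l-dual}. Since $m(0)=1$, Lemma~\ref{l-m}(a) gives $m_*\ge1$ and $c_1=0$. But $\nu_0$ is not concentrated on $A$, so the problem with $t=1$ is unsolvable by Theorem~\ref{T1}(b).\qed

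\subsection{Proof of Theorem~\ref{T3}}
Let $\mathcal Q$ be the class of universally measurable $g:X\to[-\infty,\infty]$ that are quasi-l.s.c.\ on $X$ and satisfy $g\le f$ n.e.\ on $A$. By \eqref{sub}, $\mathcal Q$ is closed under countable suprema. By Lemma~\ref{l-qc},
\begin{equation}\label{inQ}
c-U^\nu\in\mathcal Q\quad\text{whenever }\nu\in\Gamma_c.
\end{equation}
Fix $b\in J$ and put $u:=b-U^{\nu_b}\in\mathcal Q$. The set $N:=\{u=-\infty\}$ lies in open sets of arbitrarily small capacity, so the values of functions on $N$ are immaterial.

For $g\in\mathcal Q$, the functional $L_g(\mu):=\int(g-u)^+\,d\mu$ is vaguely l.s.c.\ on $\mathcal B$, by Lemmas~\ref{l-qc} and \ref{l-lsc}. Since $X$ is second-countable, so is $\mathcal B$ in the vague topology. By the Lindel\"of property, there is a sequence $(g_j)\subset\mathcal Q$ with $\sup_jL_{g_j}=\sup_{g\in\mathcal Q}L_g$ on $\mathcal B$.

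Put $\hat f:=\sup\{u,g_1,g_2,\dots\}$ off $N$, and $\hat f:=\infty$ on $N$. Then $\hat f\in\mathcal Q$, $\hat f>-\infty$, and $L_g\le L_{\hat f}$ on $\mathcal B$ for all $g\in\mathcal Q$. Suppose that $\{g>\hat f\}$ has positive inner capacity for some $g\in\mathcal Q$. Then a part of this set on which $\hat f-u$ is bounded carries a nonzero bounded $\mu\in\mathcal B$. This gives $L_g(\mu)>L_{\hat f}(\mu)$, a contradiction. So $\hat f$ is the greatest element of $\mathcal Q$ in the sense stated.

By \eqref{inQ}, each $\nu\in\Gamma_c$ satisfies $U^\nu+\hat f\ge c$ n.e.\ on $X$. The converse holds because $\hat f\le f$ n.e.\ on $A$. The two pairs therefore have the same classes $\Gamma_c$. The pair $(X,\hat f)$ satisfies \eqref{fin}, since $\hat f\ge u$ and $\hat f$ is finite on a set of positive inner capacity. By Lemma~\ref{l-J} and Theorem~\ref{T1}(a), the two pairs have the same $c_\infty$, $\nu_c$, $m_*$, and $w(t)$.

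For $t\le m_*$, Theorems~\ref{T2} and \ref{T1} give $\lambda^t_{X,\hat f}=\nu_{c_t}$ and $U^{\nu_{c_t}}+\hat f=c_t$ $\nu_{c_t}$-a.e. So $\nu_{c_t}$ is concentrated on the contact set $\Sigma_{c_t}$ of $(A,f)$ exactly when it is concentrated on $A\cap\{f=\hat f\}$. Theorem~\ref{T1}(b) completes the proof.\qed

\subsection{Proof of Theorem~\ref{T4}}
We integrate against the capacitary measure of a support, as in \cite[Section~3]{Z4}. Fix $c<c_\infty$, and let $\mu_j:=\nu_c^{K_j}$ be the $c$-maximizing sequence from Lemma~\ref{l-K}. The function $U^{\mu_j}+f$ is l.s.c.\ on $K_j$ and equals $c$ $\mu_j$-a.e. It is therefore at most $c$ on $S_j:=S(\mu_j)$. As $U^{\gamma_{S_j}}\ge1$ n.e.\ on $S_j$,
\[\mu_j(X)\le\int U^{\gamma_{S_j}}\,d\mu_j=\int U^{\mu_j}\,d\gamma_{S_j}\le\int(c-f)\,d\gamma_{S_j}\le F.\]
Let $j\to\infty$ and then $c\uparrow c_\infty$. Lemmas~\ref{l-key}(b) and \ref{l-m}(b) give $m_*\le F$.

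Under Ugaheri's principle, $U^{\gamma_K}\le h$ on $X$ for every compact $K$. For $K$ and $\sigma$ as in the definitions of $F$ and $F'$,
\[\int(c_\infty-f)\,d\gamma_K\le\int U^\sigma\,d\gamma_K=\int U^{\gamma_K}\,d\sigma\le h\sigma(X).\]
So $F\le hF'$. Finally $F'\le m_*$, because for $m_*<\infty$ one may take $\sigma=\nu_{c_\infty}$.\qed

\subsection{Proof of Theorem~\ref{T5}}
\emph{Step 1.} We show that for $c<d$ in $J$,
\begin{equation}\label{mono}
\nu_c\le\nu_d,\qquad U^{\nu_d}-U^{\nu_c}\le d-c\quad\text{n.e.\ on }X.
\end{equation}
Let $K\in\mathcal K$, $\delta:=d-c$, and $g:=U^{\nu_c^K}+f-c$. The function $g$ is l.s.c.\ on $K$, is finite and nonnegative n.e.\ on $K$, and vanishes $\nu_c^K$-a.e. Apply Lemma~\ref{l-contact} to the pair $(K,g)$ at the level $\delta$. We get $\tau\in\E^+(K)$ with $U^\tau+g\ge\delta$ n.e.\ on $K$, and with equality $\tau$-a.e.

Then $U^\tau\le\delta$ $\tau$-a.e., hence on $S(\tau)$, and hence on $X$ by Frostman's principle. Consequently $U^\tau+g=\delta$ also $\nu_c^K$-a.e. For $\sigma:=\nu_c^K+\tau$ we thus have $U^\sigma+f\ge d$ n.e.\ on $K$, with equality $\sigma$-a.e. By Lemma~\ref{l-dual}, $\sigma=\nu_d^K$.

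So $\nu_c^K\le\nu_d^K$, and $\langle\nu_d^K-\nu_c^K,\mu\rangle\le\delta\mu(X)$ for all bounded $\mu\in\E^+$. Passing to the strong and vague limits along the sequence from Lemma~\ref{l-K} gives \eqref{mono}.

\smallskip
\emph{Step 2.} Suppose that $\lambda^t_{A,f}$ exists, and let $c<c_t$. As $\nu_c\le\nu_{c_t}$, the measure $\nu_c$ is concentrated on $\Sigma_{c_t}\subset A$. By \eqref{comp},
\[0\le U^{\nu_c}+f-c\le U^{\nu_{c_t}}+f-c_t=0\quad\nu_c\text{-a.e.}\]
So $\nu_c$ is concentrated on $\Sigma_c$. By Theorem~\ref{T1}, the problem is solvable for all smaller masses.

Conversely, let it be solvable for all masses $r<t$, where $t<\infty$. Then $t\le m_*$. By \eqref{mono},
\[0\le U^{\nu_{c_t}}+f-c_t\le U^{\nu_{c_r}}+f-c_r=0\quad\nu_{c_r}\text{-a.e.},\]
so $\nu_{c_r}$ is concentrated on $\Sigma_{c_t}$. Since $\nu_{c_t}\ge\nu_{c_r}$, the inner $\nu_{c_t}$-measure of $\Sigma_{c_t}$ is at least $r$, for every $r<t=\nu_{c_t}(X)$. Thus \eqref{crit} holds. This proves the existence of $M$.

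\smallskip
\emph{Step 3.} Let $t\le M$, and put $k(c):=\cp(\Sigma_c)$. For $c<d\le c_t$, consider $\sigma:=(\nu_d-\nu_c)/(d-c)$. By Steps~1 and 2, $\sigma\in\E^+(\Sigma_d)$ and $U^\sigma\le1$ n.e.\ on $X$. Hence $\|\sigma\|^2\le\sigma(X)$, which together with the definition of capacity gives $\sigma(X)\le k(d)$. Also $U^\sigma\ge1$ n.e.\ on $\Sigma_c$, because $\nu_d\in\Gamma_d$. Using \eqref{gam}, we obtain
\[k(c)\le\|\sigma\|^2\le\sigma(X)\le k(d),\qquad\|\sigma-\gamma_{\Sigma_c}\|^2\le k(d)-k(c).\]
So $k$ is finite and nondecreasing on $(-\infty,c_t)$. For $\varphi\in C_0(X)$, the function $c\mapsto\nu_c(\varphi)$ is locally Lipschitz there. Its right derivative equals $\gamma_{\Sigma_c}(\varphi)$ at every continuity point of $k$.

By Lemma~\ref{l-m}(b), $\nu_c(X)\to0$ as $c\to-\infty$, and the mass of the positive measure $\nu_{c_t}-\nu_c$ tends to $0$ as $c\uparrow c_t$. Integrating the derivative gives \eqref{BR}.\qed

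\subsection{Proof of Theorem~\ref{T6}}
We begin with Ugaheri's principle for $\alpha>2$. Let $U^\mu\le1$ on $S(\mu)$, and let $z\notin S(\mu)$. We may assume that $z=0$ and, by monotone convergence, that $\mu\ne0$ has compact support. Put $p:=U^\mu(0)$, and define
\[d\pi(y):=p^{-1}|y|^{-s}\,d\mu(y),\qquad d\rho(y):=|y|^{-2}\,d\pi(y).\]
Then $\pi$ is a probability measure, and
\[\iint|x-y|^2\,d\rho(y)\,d\rho(x)=2\rho(\R^n)-2\Bigl|\int y\,d\rho(y)\Bigr|^2\le2\rho(\R^n).\]
Hence $\int|x-y|^2|y|^{-2}\,d\pi(y)\le2$ for some $x\in S(\mu)$. Jensen's inequality at this point gives
\[1\ge U^\mu(x)=p\int\Bigl(\frac{|x-y|^2}{|y|^2}\Bigr)^{-s/2}d\pi(y)\ge2^{-s/2}p,\]
as required. Assertion (a) now follows from Theorems~\ref{T2} and \ref{T4}.

We next use a theorem of Kurokawa and Mizuta \cite[Theorem~3.3]{KM}, which serves a similar purpose in \cite{DOSW}. It states that for every bounded $\mu\in\mathfrak M^+$ there is a Borel set $P$, $\alpha$-thin at infinity, such that $|x|^sU^\mu(x)\to\mu(\R^n)$ as $|x|\to\infty$, $x\notin P$. In view of \eqref{sub}, this has the following consequence. If $Q$ is not inner $\alpha$-thin at infinity and $\sigma$ is a bounded signed measure, then
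\begin{equation}\label{km}
U^\sigma(x)\ge q|x|^{-s}\text{ n.e.\ on }Q\quad\Longrightarrow\quad\sigma(\R^n)\ge q.
\end{equation}

In (b), suppose that $m_*<t$, and choose $q\in(m_*,t)$. Applying \eqref{km} to $\sigma:=\nu_{c_\infty}$ and to the set named in (b), we get $m_*\ge q$, a contradiction. So $t\le m_*$, and Theorem~\ref{T2} applies.

In (c), let $\varepsilon>0$. For every compact $K\subset\{U^{|\omega|}\ge\varepsilon\}$,
\[\varepsilon\cp(K)\le\int U^{|\omega|}\,d\gamma_K=\int U^{\gamma_K}\,d|\omega|\le h|\omega|(\R^n).\]
Thus $\{|f|\ge\varepsilon\}$ has finite inner capacity. Since $\cp(A)=\infty$, \eqref{sub} shows that $c_\infty=0$. Taking $\sigma:=\omega^+$ in the definition of $F'$, we obtain $m_*\le h\omega^+(\R^n)$ from Theorem~\ref{T4}. In particular, $\nu_0$ exists and is bounded. If $A$ is not inner $\alpha$-thin at infinity, then \eqref{km} with $Q:=A$, $\sigma:=\nu_0-\omega$, and $q:=0$ gives $m_*\ge\omega(\R^n)$. Both parts of (c) now follow from Theorem~\ref{T2}.\qed

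\end{document}
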